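# Proper actions of surface groups on reductive homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist found the condition under which a reductive homogeneous space $G/H$ carries a proper action of a Zariski-dense free subgroup of $G$. We show that the same condition gives a proper action of a Zariski-dense closed surface group, provided that no simple factor of $G$ belongs to an explicit list of split or orthogonal groups. This covers, for instance, all complex groups and all the groups $\mathrm{SU}(p,q)$.

## 1 Introduction

We work over $\mathbb R$. Complex groups are regarded as real groups, also for the Zariski topology. We write $\Gamma_g$ for the fundamental group of the closed orientable surface of genus $g\ge2$.

### 1.1 Proper actions of surface groups

Consider a connected linear semisimple Lie group $G$ and a reductive subgroup $H$. This means that $H$ is closed, has finitely many components and is stable under a Cartan involution. Choose Cartan subspaces $\mathfrak a_H\subset\mathfrak a$ for $H$ and $G$. Let $W$ be the restricted Weyl group, $w_0$ its longest element, and
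$$\mathfrak b:=\{v\in\mathfrak a\mid w_0v=-v\}.$$
Benoist [Be] proved that conditions (i) and (ii) below are equivalent, and that they give a proper action of a Zariski-dense *free* group. We replace this free group by a closed surface group. We have to leave out the following Lie algebras, where $\mathfrak{sp}(n,\mathbb R)$ has rank $n$:
$$\mathfrak{sl}(n,\mathbb R),\ \mathfrak{sp}(n,\mathbb R)\ \ (n\ge5),\qquad \mathfrak{so}(p,q)\ \ (p\le q\le 2p-5),\qquad \mathfrak e_{6(6)},\ \mathfrak e_{7(7)},\ \mathfrak e_{8(8)}.\tag{$*$}$$

**Theorem.** *Suppose that no simple ideal of $\mathfrak g$ is in the list $(*)$. For every reductive subgroup $H$, the following are equivalent.*

*(i) Some discrete subgroup of $G$ which is not virtually abelian acts properly on $G/H$.*

*(ii) None of the subspaces $w\mathfrak a_H$, $w\in W$, contains $\mathfrak b$.*

*(iii) For every $g\ge2(\dim G)^2$, some Zariski-dense discrete subgroup of $G$ isomorphic to $\Gamma_g$ acts properly on $G/H$.*

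*The subgroup in (iii) can be chosen so that it and all its small deformations are quasi-isometrically embedded and act properly.*

**Corollary.** *These conditions are equivalent when $G$ is complex, when $G$ is one of $\mathrm{SU}(p,q)$, $\mathrm{Sp}(p,q)$, $\mathrm{SO}^*(2n)$, $\mathrm{SL}(n,\mathbb H)$, and when $G$ is a nonsplit exceptional group. They are also equivalent when $G$ has real rank at most $4$ and $\mathfrak g$ has no ideal $\mathfrak{sl}(5,\mathbb R)$.*

**Example.** For all $n\ge5$, a Zariski-dense surface group acts properly on each of

- $\mathrm{Sp}(n,\mathbb C)/(\mathrm{SL}(4,\mathbb C)\times\mathrm{Sp}(n-4,\mathbb C))$;
- $\mathrm{SO}(2n+1,\mathbb C)/(\mathrm{SL}(4,\mathbb C)\times\mathrm{SO}(2n-7,\mathbb C))$;
- $\mathrm{SU}(n,n)/(\mathrm{SL}(4,\mathbb C)\times\mathrm{SU}(n-4,n-4))$.

We check in 6.3 that, for large $n$, none of the earlier criteria recalled below applies to these spaces.

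### 1.2 Earlier results

When $G/H$ is symmetric, Okuda [Ok1] showed that (ii) gives a proper action of $\mathrm{SL}(2,\mathbb R)$, hence of surface groups. Kannaka, Okuda and Tojo [KOT] obtained Zariski-dense surface groups in that case. For general $H$, condition (ii) does not give a proper action of $\mathrm{SL}(2,\mathbb R)$ [Ok2].

The closest work is that of Bocheński and Morita [BM]. They obtain a proper action of a surface group when $\mathfrak g$ contains a subalgebra $\mathfrak{so}(1,2)\oplus\mathfrak{so}(1,3)$ whose Cartan subspace lies in no $w\mathfrak a_H$. We borrow their idea of leaving $W\mathfrak a_H$ by a small deformation which moves all lengths in the same direction.

They conjecture [BM, Conjecture 5.1] that some $G/H$ admits a proper action of a nonabelian free group but of no surface group. Our theorem shows that, for semisimple $G$, such an example must involve a factor from $(*)$. We do not decide the question for these factors, so the conjecture remains open. For them we only obtain the sufficient condition of Corollary 5.1.

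The proof has three steps.

### 1.3 Surface groups which avoid hyperplanes *(see Chapters 3 and 4)*

Call a group $L$ *admissible* if it is a nontrivial product of groups $\mathrm{Spin}(m,2m+1)$ and $\mathrm{SU}(m,m+2)$, with various $m\ge1$, and of at most one copy of $\mathrm{SL}(2,\mathbb R)$. Note that $\mathrm{Spin}(1,3)=\mathrm{SL}(2,\mathbb C)$.

**Proposition.** *Let $L$ be admissible and $g>\operatorname{rank}_{\mathbb R}L$. Given finitely many hyperplanes of $\mathfrak a_L$, there is a representation $\Gamma_g\to L$ whose Cartan projections move away from all of them at linear speed.*

This is the substitute for Benoist's Schottky groups. We deform a representation of $\mathrm{SL}(2,\mathbb R)$ with parameters $\varepsilon_1\gg\dots\gg\varepsilon_m$, so that the coordinates of the Cartan projection of $\gamma$ move by amounts comparable to $\varepsilon_1^2|\gamma|,\dots,\varepsilon_m^2|\gamma|$.

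The main point is that a matrix-valued second variation is definite. Scalar statements of this kind are known. For $\mathrm{SO}(1,3)$ the resulting domination is in [DT] and [DGK]. Second variations with a sign were computed by Wolf [Wo] on Teichmüller space and by Yao and Zhang [YZ] in $\mathrm{SL}(3,\mathbb R)$.

### 1.4 Deformations *(see Chapter 5)*

We show that the proper actions so obtained survive small deformations in $G$, in the spirit of Kassel [Ka]. Zariski density then comes from bending and from the theorems of Kim and Pansu [KP1, KP2].

### 1.5 Choice of the admissible subgroup *(see Chapter 6)*

Finally we enlarge $\mathfrak a_H$ to a hyperplane $\ker\varphi$ and look for an admissible subgroup whose Cartan subspace lies in no $w\ker\varphi$. A large admissible subgroup works unless $\varphi$ has a very special form, and then a copy of $\mathrm{SL}(2,\mathbb R)$ works.

## 2 Preliminaries

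### 2.1 Cartan projection

Since $\Gamma_g$ is torsion-free, we may replace $G$ by a finite cover. So we assume that $G$ is the group of real points of a simply connected algebraic group. It is then the product of its simple factors.

Let $\mu:G\to\mathfrak a^+$ be the Cartan projection. We use three facts from [Be, 2.3, 2.4, 5.1, 5.2]. The third is also due to Kobayashi [Ko].

- There are representations $\pi_i$ of $G$ whose highest weights $\omega_i$ form a basis of $\mathfrak a^*$, and $\omega_i(\mu(x))-\log\|\pi_i(x)\|$ is bounded on $G$.
- For compact $C\subset G$, the set $\mu(CxC)$ lies within a distance of $\mu(x)$ that is bounded independently of $x$.
- A discrete subgroup acts properly on $G/H$ if and only if $d(\mu(x),W\mathfrak a_H)\to\infty$ on it.

Realize $\Gamma=\Gamma_g$ as a cocompact lattice in $\mathrm{SL}(2,\mathbb R)\simeq\mathrm{SU}(1,1)$. Put $S:=\Gamma\backslash\mathbf H^2$ and $\ell(\gamma):=d(o,\gamma o)$. The symbol $O(1)$ denotes a quantity bounded independently of $\gamma$, or of the geodesic segment under consideration. The bound may depend on the representation.

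**Definition.** Let $E\subset\mathfrak a$ be a subspace and $\Phi\subset E^*$ a finite set. A representation $\rho:\Gamma\to G$ is *$(E,\Phi)$-separated* if there are a compact set $C$, a number $c>0$ and a map $\nu:\Gamma\to E$ such that:

- $\rho(\gamma)\in Ce^{\nu(\gamma)}C$ for all $\gamma$;
- every nonzero $\varphi\in\Phi$ satisfies either $\varphi\circ\nu\ge c\ell$ or $\varphi\circ\nu\le-c\ell$.

### 2.2 Flat bundles

Let $Y:=\Gamma\backslash\mathrm{SU}(1,1)$. We regard
$$Z_0=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad Z_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad Z_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}$$
as left-invariant complex vector fields on $Y$, so that $\overline{Z_+}=Z_-$. On functions on $S$, the operator $\Delta:=Z_+Z_-=Z_-Z_+$ is the nonpositive Laplacian. Put $X:=(Z_++Z_-)/2$. The geodesic flow is $y\mapsto y\exp(-tX)$, and a dot denotes the derivative along it.

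A representation $\tau$ of $\mathrm{SU}(1,1)$ on $V$ defines a flat bundle over $S$, still denoted $V$. Write $J_0,J_\pm$ for the images of $Z_0,Z_\pm$. Sections are functions $s:Y\to V$ with $(Z_0+J_0)s=0$, and the connection is $\nabla_Z=Z+\tau(Z)$.

A $V$-valued $1$-form $a$ is given by the functions $a_\pm:=a(Z_\pm)$, subject to $(Z_0+J_0)a_\pm=\pm a_\pm$. Identifying a $2$-form with its value on $(Z_+,Z_-)$, we have
$$da=\nabla_{Z_+}a_--\nabla_{Z_-}a_+,\qquad a\wedge b=a_+b_--a_-b_+ .$$
Put $\hat a:=a(X)$ and $\partial s:=\dot s-\tau(X)s$. A section along an orbit is parallel for a connection $\nabla+A$ exactly when $\partial s=\hat As$.

Nearby flat connections have nearby holonomies. Conversely, by a partition of unity, nearby representations are the holonomies of $C^\infty$-close flat connections on one bundle.

### 2.3 Dominated splittings

Let $\mathcal P_t$ be the parallel transport along the geodesic flow in a flat bundle with holonomy $\rho$. Write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. Along the segment from $\gamma o$ to $o$, the singular values of $\mathcal P_t$ agree with those of $\rho(\gamma)$ up to bounded factors. Every geodesic segment is within bounded distance of a $\Gamma$-translate of such a segment.

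We use the following standard facts ([BG], [BPS, §2]). If $\sigma_{d+1}(\mathcal P_t)/\sigma_d(\mathcal P_t)\le Ce^{-ct}$ uniformly on $Y$, then the bundle over $Y$ has an invariant dominated splitting $V'\oplus V''$ with $V'$ of rank $d$. Dominated splittings persist and vary continuously under $C^0$-small changes of the connection. The singular values of $\mathcal P_t$ are, up to bounded factors, those of its restrictions to the pieces, taken in order.

**Lemma.** *Suppose that $\sigma_1(\mathcal P_t)/\sigma_d(\mathcal P_t)$ is bounded. Suppose also that either the above gap holds or $d$ is the rank of the bundle. Let $\eta>0$. Then the transport $\mathcal P'_t$ of every sufficiently $C^0$-close connection satisfies*
$$\big|\log\|\mathcal P'_t\|-\log\|\mathcal P_t\|\big|\le\eta t+O(1).$$

*Proof.* The function $D_t:=\frac1d\log|\det\mathcal P_t|_{V'}|$ is an additive cocycle, and $|D_t-\log\|\mathcal P_t\||\le C_0$. By continuity of the splitting, the corresponding cocycle $D_t'$ satisfies $|D'_t-D_t|\le\eta t+O(1)$. Since $\log\|\mathcal P'_t\|\ge D'_t$, this gives the lower bound.

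Choose $T\ge(C_0+1)/\eta$. For a close enough connection, $\log\|\mathcal P'_T\|\le D_T+C_0+1$ everywhere. Cutting an orbit into pieces of length $T$ gives $\log\|\mathcal P'_t\|\le D_t+\eta t+O(1)$. ∎

## 3 A family of flat connections

In this chapter we construct the representations used for Proposition 1.3. We fix $1\le m<g$.

### 3.1 Two models

Let $V_3=\mathbb C^3$ have an orthonormal basis $n_1,n_0,n_{-1}$, with
$$J_0n_j=jn_j,\qquad J_+n_{-1}=\sqrt2\,n_0,\qquad J_+n_0=\sqrt2\,n_1,\qquad J_+n_1=0,\qquad J_-=J_+^*.$$
Its invariant Hermitian form is diagonal with signs $(+,-,+)$. Its invariant real structure exchanges $n_{\pm1}$ and fixes $n_0$. Let $V_2=\mathbb C^2$ be the standard representation, with basis $n_+,n_-$ and signs $(+,-)$.

A star denotes the adjoint for the positive inner product. A dagger denotes the adjoint for the invariant form. For $1$-forms, $(a^\dagger)_\pm=(a_\mp)^\dagger$.

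We treat two cases together. Each consists of two $\mathbb K$-modules $N$, $M$, a number $\kappa$ and an element $P$ of $\operatorname{Hom}(M,N)$, complexified if $\mathbb K=\mathbb R$.

- **Real case.** $\mathbb K=\mathbb R$, $N$ is the real form of $V_3$, and $M=\mathbb R$ is trivial and positive. We take $\kappa=1$ and $P=n_{-1}$.
- **Complex case.** $\mathbb K=\mathbb C$, $N=V_2$, and $M=V_3\oplus\mathbb Cn'$, where $n'$ is an invariant positive unit vector. We take $\kappa=\frac12$ and
$$P=\sqrt2\,n_+n_1^*+n_-n_0^*+\sqrt3\,n_-n'^*.$$

In both cases $P$ has $J_0$-weight $-\kappa$ and commutes with $J_-$. The space $N^m\oplus M$ has signature $(2m+1,m)$ in the real case and $(m+3,m+1)$ in the complex case.

In the complex case,
$$P^\dagger=\sqrt2\,n_1n_+^*+n_0n_-^*-\sqrt3\,n'n_-^*,\qquad PP^\dagger=4J_0.$$
The coefficient $\sqrt3$ is chosen to make $PP^\dagger$ traceless. Without the summand $V_3$, the representation would be maximal and Toledo's rigidity [To, BIW] would forbid the deformation below.

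### 3.2 The leading terms

Let $\mathcal H$ be the space of functions $\theta$ on $Y$ with $Z_0\theta=(\kappa+1)\theta$ and $Z_-\theta=0$. These are the holomorphic differentials of degree $\kappa+1$. By Riemann–Roch, $\dim_{\mathbb C}\mathcal H=(2\kappa+1)(g-1)\ge m$.

For $\theta\in\mathcal H$, define a $\operatorname{Hom}(M,N)$-valued $1$-form $u[\theta]$ by
$$u[\theta]_+=\theta P,\qquad u[\theta]_-=\bar\theta\,n_1\ \text{ (real case)},\qquad u[\theta]_-=0\ \text{ (complex case)}.$$
It is closed and depends $\mathbb K$-linearly on $\theta$. The form $v$ with $v_+=0$ and $v_-=\bar\theta P^*$ is also closed, and $\operatorname{tr}(u[\theta]\wedge v)=|\theta|^2\operatorname{tr}PP^*$. By Stokes' formula, $u[\theta]$ is not exact unless $\theta=0$.

For a function $f$ on $S$, define an $\operatorname{End}(N)$-valued $1$-form by
$$w[f]_\pm=fJ_\pm\pm(Z_\pm f)J_0.$$
The relations $[J_0,J_\pm]=\pm J_\pm$, $[J_+,J_-]=2J_0$ and $J_\pm^\dagger=-J_\mp$ give
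$$dw[f]=2\big((2-\Delta)f\big)J_0,\qquad w[f]^\dagger=-w[\bar f].$$

Fix an $L^2$-orthonormal family $\theta_1,\dots,\theta_m$ in $\mathcal H$. Let $u^0$ be the column with entries $u^0_i=u[\theta_i]$. Their cohomology classes are $\mathbb K$-linearly independent. We now define a skew-adjoint $\operatorname{End}(N^m)$-valued form $w^0$ such that
$$dw^0=u^0\wedge u^{0\dagger}.$$

In the complex case $u_i^0\wedge u_j^{0\dagger}=4\theta_i\bar\theta_jJ_0$. We take
$$w^0_{ij}=w[f_{ij}],\qquad(2-\Delta)f_{ij}=2\theta_i\bar\theta_j .$$

In the real case
$$u_i^0\wedge u_j^{0\dagger}=-\operatorname{Re}(\theta_i\bar\theta_j)J_0+\sqrt{-1}\,\operatorname{Im}(\theta_i\bar\theta_j)\,(n_1n_1^*+n_{-1}n_{-1}^*).$$
The second term is a self-adjoint $2$-form, antisymmetric in $(i,j)$, whose trace has integral zero. The only parallel endomorphisms of $N$ are scalars. So, by Poincaré duality, this term has a self-adjoint primitive $w'_{ij}=-w'_{ji}$. We take
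$$w^0_{ij}=w[f_{ij}]+w'_{ij},\qquad(2-\Delta)f_{ij}=-\tfrac12\operatorname{Re}(\theta_i\bar\theta_j).$$

### 3.3 Solving the flatness equations

Let $D=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_m)$ and $\delta=D^2$. On $N^m\oplus M$, consider the connection $\nabla+A$ with
$$A=\begin{pmatrix}DwD&Du\\-u^\dagger D&z\end{pmatrix},\qquad w^\dagger=-w,\quad z^\dagger=-z.\tag{3.1}$$
It preserves the invariant form. It is flat if the following three expressions vanish:
$$dw-u\wedge u^\dagger+w\wedge\delta w,\qquad du+u\wedge z+w\wedge\delta u,\qquad dz+z\wedge z-u^\dagger\wedge\delta u.\tag{3.2}$$
We take $1$-forms in the Sobolev space $W^{3,2}\subset C^1$ and $2$-forms in $W^{2,2}$. Then (3.2) is a smooth map between real Hilbert spaces.

In the real case put $z^1=0$. In the complex case let $z^1$ be a smooth skew-adjoint form such that $\nabla+z^1$ is flat on $M$, with irreducible holonomy.

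**Proposition.** *If $z^1$ is small enough, then for all sufficiently small $\delta$ there is a zero $(u,w,z)$ of (3.2). As $\delta\to0$ it converges to a triple $(u^1,w^1,z^1)$. Moreover $(u^1,w^1)\to(u^0,w^0)$ as $z^1\to0$, with equality in the real case.*

*Proof.* Consider the first two expressions at $\delta=0$, with $z$ as a parameter. Their differential in $(u,w)$ at $(u^0,w^0,0)$ is
$$(a,b)\mapsto(db-a\wedge u^{0\dagger}-u^0\wedge a^\dagger,\ da).$$
We claim that it is onto. There is no nonzero parallel map $N\to M$. Hence $H^2(S,\operatorname{Hom}(M,N))=0$, and $da$ is arbitrary.

It remains to show that the classes of $a\wedge u^{0\dagger}+u^0\wedge a^\dagger$, for closed $a$, fill the second cohomology with values in the skew-adjoint endomorphisms of $N^m$. The dual of this space consists of the skew-Hermitian matrices $\Lambda\in M_m(\mathbb K)$. If $\Lambda$ annihilates all these classes, then
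$$\operatorname{Re}\int_S\operatorname{tr}(\Lambda u^0\wedge a^\dagger)=0\quad\text{for every closed }a.$$
By Poincaré duality $\Lambda u^0$ is exact. The classes of the $u_i^0$ are independent, so $\Lambda=0$. This proves the claim.

The implicit function theorem now gives a zero $(u^1,w^1)$ of the first two expressions for $\delta=0$ and $z=z^1$. The differential in $(u,w)$ is still onto there. In the real case $z$ and the third expression vanish identically, and a second application of the theorem finishes the proof.

In the complex case, the third expression depends only on $z$ when $\delta=0$. Its differential at $z^1$ is the exterior derivative of $\nabla+z^1$. By irreducibility, this is onto modulo the line $\sqrt{-1}\,\mathbb R\,\mathrm{vol}_S\,\mathrm{Id}_M$. So, for small $\delta$, we can make the first two expressions vanish and the third lie in this line. The trace of the curvature of $\nabla+A$ is $d\operatorname{tr}A$, which has integral zero. Hence the third expression vanishes too. ∎

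## 4 The Cartan projection of the holonomy

We now estimate the singular values of these connections. This leads to Theorem 4.5, a precise form of Proposition 1.3.

### 4.1 An invariant subbundle

The largest eigenvalue of $\tau(X)$ on $N$ is $\kappa$. A unit eigenvector is
$$e=\tfrac12(n_1+\sqrt2\,n_0+n_{-1})\ \text{ (real case)},\qquad e=\tfrac1{\sqrt2}(n_++n_-)\ \text{ (complex case)}.$$
Let $N^-$ be the sum of the other eigenlines. We look for a subbundle $F$ over $Y$, invariant under the transport of (3.1), of the form
$$F=\{(e\xi+DkD\xi,\ hD\xi)\mid\xi\in\mathbb K^m\}.$$
Here $k$ is an $m\times m$ matrix of functions $Y\to N^-$, and $h$ is a row of functions $Y\to M$.

Substitute into $\partial s=\hat As$. We find that $F$ is invariant, with transport given by
$$\dot\xi=(\kappa+DQD)\xi,\tag{4.1}$$
as soon as $h$, $k$ and $Q:Y\to M_m(\mathbb K)$ satisfy
$$\begin{aligned}(\partial+\kappa)h+h\delta Q&=\hat zh-\hat u^\dagger e-\hat u^\dagger\delta k,\\ eQ+(\partial+\kappa)k+k\delta Q&=\hat we+\hat uh+\hat w\delta k.\end{aligned}\tag{4.2}$$

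We seek $Q$ continuous, and $h,k$ continuous with continuous derivative along the flow. For real $\lambda\ne0$, the operator $\frac d{dt}+\lambda$ is an isomorphism from the latter space of functions onto $C^0(Y)$. Its inverse is integration along a half-orbit against a decreasing exponential. Since $\kappa$ is not an eigenvalue of $\tau(X)$ on $M$ or on $N^-$, the operator $\partial+\kappa$ is invertible on both.

For $(\delta,u,w,z)=(0,u^0,w^0,0)$, the system (4.2) is therefore linear, triangular and invertible. Its solution satisfies
$$(\partial+\kappa)h^0=-\hat u^{0\dagger}e,\qquad Q^0=e^*(\hat w^0e+\hat u^0h^0).$$
By the implicit function theorem, (4.2) has a solution for all $(\delta,u,w,z)$ in a $C^0$-neighbourhood of this point, and $Q$ depends continuously on these data.

### 4.2 The second variation is definite

From now on the sign $\pm$ is $+$ in the complex case and $-$ in the real case.

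**Lemma.** *There is $T>0$ such that, along every orbit and for every unit vector $\xi\in\mathbb K^m$,*
$$\pm\operatorname{Re}\int_0^T\xi^*Q^0\xi\,dt\ge2.$$

*Proof.* Put
$$\theta=\sum_i\bar\xi_i\theta_i\ne0,\qquad f=\sum_{i,j}\bar\xi_i\xi_jf_{ij},\qquad h=h^0\xi.$$
The forms $w'_{ij}$ cancel by antisymmetry. Since $e^*J_0e=0$, we have $e^*\hat w[f]e=\kappa f$. Thus
$$\xi^*Q^0\xi=\kappa f+e^*\hat u[\theta]h,\qquad(\partial+\kappa)h=-\hat u[\theta]^\dagger e.$$

*Real case.* Here $(2-\Delta)f=-\frac12|\theta|^2$, so $f<0$ everywhere by the strong maximum principle. Both $e^*\hat u[\theta]$ and $\hat u[\theta]^\dagger e$ equal $\frac12\operatorname{Re}\theta$, which equals $-(\dot h+h)$. Hence
$$\xi^*Q^0\xi=f-h^2-\tfrac12\tfrac d{dt}h^2 .$$

*Complex case.* Here $(2-\Delta)f=2|\theta|^2$, so $f>0$ everywhere. The vectors
$$p_1=\tfrac12(n_1+\sqrt2\,n_0+n_{-1}),\qquad p_0=\tfrac1{\sqrt2}(n_1-n_{-1}),\qquad n'$$
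are orthonormal eigenvectors of $\tau(X)$ on $M$, with eigenvalues $1,0,0$. We have
$$P^\dagger e=p_1+\tfrac1{\sqrt2}p_0-\sqrt{\tfrac32}\,n',\qquad e^*P=p_1^*+\tfrac1{\sqrt2}p_0^*+\sqrt{\tfrac32}\,n'^*.$$
Since $\hat u[\theta]=\frac12\theta P$, it follows that $h=\alpha p_1+\beta\big(\frac1{\sqrt2}p_0-\sqrt{3/2}\,n'\big)$, where
$$\dot\alpha-\tfrac12\alpha=-\tfrac12\bar\theta=\dot\beta+\tfrac12\beta.$$
Then $e^*\hat u[\theta]h=\frac12\theta(\alpha-\beta)$. Use the first equation to eliminate $\theta$ from $\theta\alpha$, and the second to eliminate it from $\theta\beta$. This gives
$$2\operatorname{Re}\xi^*Q^0\xi=f+|\alpha|^2+|\beta|^2+\tfrac d{dt}\big(|\beta|^2-|\alpha|^2\big).$$

In both cases $|f|$ is bounded below by a positive constant, uniformly in the unit vector $\xi$, by compactness. The derivative terms have uniformly bounded integrals. Any large $T$ therefore works. ∎

### 4.3 Products of matrices with separated scales

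**Lemma.** *Given $C\ge1$, there are $0<a<b$ and $\eta_0>0$ with the following property. Suppose that $0<\varepsilon_1\le\eta_0$ and $0<\varepsilon_{i+1}\le\eta_0\varepsilon_i$. Let $Q_1,\dots,Q_n\in M_m(\mathbb K)$ satisfy $\|Q_j\|\le C$ and $\operatorname{Re}\xi^*Q_j\xi\ge|\xi|^2$ for all $\xi$. Then the product $R=(1+DQ_nD)\cdots(1+DQ_1D)$ satisfies*
$$a\varepsilon_i^2n\le\log\sigma_i(R)\le b\varepsilon_i^2n\qquad(1\le i\le m).$$

*Proof.* For $0\le i\le m$, write $v=v'+v''$, where $v'$ consists of the first $i$ coordinates. Put $q_i(v)=|v'|^2-|v''|^2$. If $B=1+DQ_jD$ and $C^2\eta_0^2\le\frac12$, then $B$ is invertible and
$$\begin{aligned}q_i(Bv)-q_i(v)&\ge2|Dv'|^2-4C|Dv'||Dv''|-2C|Dv''|^2-C^2\varepsilon_1^2|Dv|^2\\&\ge|Dv'|^2-C_1|Dv''|^2\\&\ge\varepsilon_i^2|v'|^2-C_1\varepsilon_{i+1}^2|v''|^2,\end{aligned}$$
where $C_1=8C^2+2C+1$. For $i=0$ or $i=m$, one of the two terms is absent.

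Choose $\eta_0$ so that also $C_1\eta_0^2\le1$. Then, for all $v$ and $1\le i\le m$,
$$q_i(Bv)\ge(1+\varepsilon_i^2)\,q_i(v),\qquad q_{i-1}(Bv)\ge(1+C_1\varepsilon_i^2)\,q_{i-1}(v).$$
The first inequality gives $|Rv|^2\ge(1+\varepsilon_i^2)^n|v|^2$ on the span of the first $i$ basis vectors. The second gives $|Rv|^2\le(1+C_1\varepsilon_i^2)^n|v|^2$ whenever the first $i-1$ coordinates of $Rv$ vanish. The minimax characterization of $\sigma_i$ finishes the proof. ∎

**Corollary.** *There are a $C^0$-neighbourhood $\mathcal U$ of $(u^0,w^0,0)$ and constants $0<a<b$, $\eta_0>0$ with the following property. For $(u,w,z)\in\mathcal U$ and $\varepsilon_i$ as above, the logarithms of the singular values of the transport on $F$ are $\kappa t\pm r_i+O(1)$, where*
$$a\varepsilon_i^2t\le r_i\le b\varepsilon_i^2t\qquad(1\le i\le m).$$

*Proof.* Expanding in iterated integrals, the time $T$ map of (4.1) is $e^{\kappa T}(1+D\tilde QD)$, with $\tilde Q=\int_0^TQ\,dt+O(\varepsilon_1^2)$. By Lemma 4.2 and the continuity of $Q$, the Hermitian part of $\pm\tilde Q$ is at least $\frac32$ when $\mathcal U$ and $\eta_0$ are small.

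In the complex case, apply the lemma. In the real case, apply it to the inverse product, using
$$(1+D\tilde QD)^{-1}=1-D\tilde Q(1+\delta\tilde Q)^{-1}D.\qquad∎$$

### 4.4 The case of one factor

Recall that a representation into a Hermitian group of real rank $r$ is *maximal* if its Toledo invariant has the largest possible absolute value, namely $r(2g-2)$. This invariant is locally constant.

**Proposition.** *Let $L$ be $\mathrm{Spin}(r,2r+1)$ or $\mathrm{SU}(r,r+2)$, with $1\le r<g$. There are $v_0\in\mathfrak a_L$ and a basis $v_1,\dots,v_r$ of $\mathfrak a_L$ with the following property. For every $\eta>0$, there are a representation $\rho:\Gamma\to L$ and numbers $0<a_i<b_i$, with $b_1\le\eta$ and $b_{i+1}\le\eta a_i$, such that*
$$\mu(\rho(\gamma))=\ell(\gamma)v_0+\sum_{i=1}^r r_i(\gamma)v_i+O(1),\qquad a_i\ell\le r_i\le b_i\ell .$$
*In the unitary case $\rho$ is not maximal.*

*Proof.* In the standard basis $e_1,\dots,e_r$ of $\mathfrak a_L$, the coordinates of $\mu$ are the logarithms of the $r$ largest singular values in the defining representation.

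For $A=0$, the eigenspaces of $\tau(X)$ form a dominated splitting of $N^m\oplus M$. For small $A$ this splitting persists, with growth rates close to the eigenvalues. The growth rates on $F$ are close to $\kappa$ along every orbit, in the past as well as in the future. So $F$ is the piece which corresponds to the eigenvalue $\kappa$.

*Orthogonal groups.* Take the real case with $m=r$. Choose the $\varepsilon_i$ with $\varepsilon_1$ and all the ratios $\varepsilon_{i+1}/\varepsilon_i$ small. Proposition 3.3 gives a flat connection with $(u,w,z)\in\mathcal U$. Its holonomy is close to $\tau|_\Gamma$, so it lifts to the spin group, as $\tau$ does.

The bundle $F$ carries the $m$ largest singular values. Corollary 4.3 gives the statement, with $v_0=e_1+\dots+e_m$ and $v_i=-e_{m+1-i}$.

*Unitary groups.* The case just treated, with $m=1$ and a parameter $\varepsilon_0$, gives $\rho_0:\Gamma\to\mathrm{SO}(3,1)$ such that
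$$(1-b\varepsilon_0^2)\ell-O(1)\le\log\sigma_1(\rho_0)\le(1-a\varepsilon_0^2)\ell+O(1).\tag{4.3}$$
Thus $\rho_0$ is a quasi-isometric embedding, and its orbits in $\mathbf H^3$ have growth exponent greater than $1$. It is therefore nonelementary and preserves no plane. So it is Zariski-dense, and irreducible on $\mathbb C^4$.

Complexifying, we view $\rho_0$ as the holonomy of a connection $\nabla+z^1$ on the module $M$ of the complex case. Here $z^1\to0$ as $\varepsilon_0\to0$. If $r=1$, we take $\rho=\rho_0$.

Otherwise take the complex case with $m=r-1$. First fix $\varepsilon_0$ so small that Proposition 3.3 applies and that $(u^1,w^1,z^1)$ is interior to $\mathcal U$. Then choose $\varepsilon_1\gg\dots\gg\varepsilon_m$ small in terms of $\varepsilon_0$. We obtain a flat connection on $N^m\oplus M$. Multiplying its holonomy by a unitary character close to $1$ gives $\rho:\Gamma\to L$ with the same singular values.

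The positive eigenvalues of $\tau(X)$ are now $1$, once, and $\frac12$, $m$ times. So $F$ carries $\sigma_2,\dots,\sigma_{m+1}$, and Corollary 4.3 estimates them.

As $\varepsilon_1\to0$, the connection tends to the direct sum of $N^m$ and $(M,\nabla+z^1)$. By Lemma 2.3 with $d=1$, the estimate (4.3) holds for $\rho$, with $a,b$ replaced by $a/2,2b$. This gives the statement with $v_0=(1,\frac12,\dots,\frac12)$ and the basis $-e_1,e_2,\dots,e_r$.

Finally, each copy of $N$ contributes $2g-2$ to the absolute value of the Toledo invariant. The module $M$ is defined over $\mathbb R$ and contributes $0$. The total is $(r-1)(2g-2)$, so $\rho$ is not maximal. ∎

### 4.5 Admissible groups

**Theorem.** *Let $L$ be admissible, $g>\operatorname{rank}_{\mathbb R}L$, and $\Phi\subset\mathfrak a_L^*$ finite. There is an $(\mathfrak a_L,\Phi)$-separated representation $\Gamma\to L$. Its components in the factors $\mathrm{SU}(m,m+2)$ are not maximal, and its component in $\mathrm{SL}(2,\mathbb R)$, if any, is the inclusion.*

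*Proof.* Fix $0<\eta<1$. Apply Proposition 4.4 successively to the factors other than $\mathrm{SL}(2,\mathbb R)$. At each step use as parameter $\eta$ times the smallest $a_i$ obtained so far. Concatenate the bases into a list $v_1,\dots,v_n$.

Let $v_0$ be the sum of the vectors $v_0$ of all the factors. For $\mathrm{SL}(2,\mathbb R)$, this vector is defined by $\mu(\gamma)=\ell(\gamma)v_0$. There is at most one such factor, so $v_0,\dots,v_n$ span $\mathfrak a_L$.

With $r_0:=\ell$, we have $\mu\circ\rho=\nu+O(1)$, where
$$\nu=\sum_{i=0}^nr_iv_i,\qquad r_{i+1}\le\eta r_i,\qquad r_n\ge c\ell\ \text{ for some }c>0.$$
Let $\varphi\in\Phi$ be nonzero, and let $i$ be the first index with $\varphi(v_i)\ne0$. Then $\varphi\circ\nu=r_i\,(\varphi(v_i)+O(\eta))$. The vectors $v_j$ do not depend on $\eta$, so it suffices to take $\eta$ small. ∎

*Remark.* The theorem fails for $\mathrm{SL}(2,\mathbb R)^2$ and $\Phi=\{x_1,x_2,x_1-x_2\}$. Both components would be cocompact Fuchsian, with different growth exponents.

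## 5 Deformations

This chapter shows that the actions obtained from Theorem 4.5 are stably proper, and that they can be made Zariski-dense in the cases we need.

### 5.1 Stability

Let $\varphi\in\mathfrak a^*$. Say that a subspace $E\subset\mathfrak a$ is *transverse* to $\varphi$ if no $w\varphi$, $w\in W$, vanishes identically on $E$.

**Proposition.** *Let $E$ be transverse to $\varphi$. There is a finite set $\Phi\subset E^*$ such that every $(E,\Phi)$-separated representation $\rho$ has a neighbourhood in $\operatorname{Hom}(\Gamma,G)$ whose elements $\rho'$ satisfy, for some $c>0$,*
$$d\big(\mu(\rho'(\gamma)),\,W\ker\varphi\big)\ge c\,\ell(\gamma)-O(1).\tag{5.1}$$

*Proof.* Let $\Phi$ consist of the restrictions to $E$ of the forms $w\varphi$ and of the differences of weights of each $\pi_i$. The vector $\mu(\rho(\gamma))$ is within bounded distance of $W\nu(\gamma)$, so $\rho$ satisfies (5.1).

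The singular values of $\pi_i(\rho(\gamma))$ are, up to bounded factors, the numbers $e^{\chi(\nu(\gamma))}$, where $\chi$ runs over the weights with multiplicity. By the choice of $\Phi$, two of the functions $\chi\circ\nu$ are either equal, or one exceeds the other by $c\ell$. So Lemma 2.3 applies to each $\pi_i\circ\rho$, with $d$ the multiplicity of the largest function.

By 2.1, for any $\eta>0$ and all $\rho'$ close enough to $\rho$,
$$\|\mu(\rho'(\gamma))-\mu(\rho(\gamma))\|\le\eta\ell(\gamma)+O(1).$$
For small $\eta$ this gives (5.1). ∎

A representation satisfying (5.1) is a quasi-isometric embedding. In particular it is discrete and faithful. If $\mathfrak a_H\subset\ker\varphi$, its image acts properly on $G/H$.

By an *admissible subgroup* we mean a homomorphism $L\to G$ with finite kernel, where $L$ is admissible. We conjugate it so that $\mathfrak a_L\subset\mathfrak a$. The next statement requires no restriction on $G$. The case $\mathfrak l=\mathfrak{so}(1,2)\oplus\mathfrak{so}(1,3)$ corresponds to the criterion of [BM].

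**Corollary.** *If $G$ has an admissible subgroup $L$ such that $\mathfrak a_L$ lies in no $w\mathfrak a_H$, then for every $g>\operatorname{rank}_{\mathbb R}L$ a discrete subgroup isomorphic to $\Gamma_g$ acts properly on $G/H$.*

*Proof.* A real vector space is not a finite union of proper subspaces. So $\mathfrak a_L$ is transverse to some $\varphi$ vanishing on $\mathfrak a_H$. Apply the proposition and Theorem 4.5. ∎

### 5.2 Zariski density

Assume $g\ge2(\dim G)^2$. Call a representation *flexible* if it is a limit of Zariski-dense ones. We quote three results.

- **(A)** [KP2, Theorem 1]. A representation into a real form of a classical complex group is flexible, unless the group is Hermitian and not of tube type and the representation is maximal.
- **(B)** [KP1, Theorem 3], in a special case. Let $\rho:\Gamma\to G$ have reductive Zariski closure, and let $\mathfrak c$ be the centre of the centralizer of its image in $\mathfrak g$. The root space in $\mathfrak g\otimes\mathbb C$ of each purely imaginary root of $\mathfrak c$ is a real symplectic $\Gamma$-module. If none of these modules is maximal, then $\rho$ is flexible.
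- **(C)** [BIW]. The Zariski closure of a maximal representation is reductive and noncompact, and its symmetric space is Hermitian of tube type.

A nontrivial homomorphism $\tau:\mathrm{SL}(2,\mathbb R)\to G$ is *even* if all the irreducible summands of $\mathfrak g$ have odd dimension. Equivalently, all restricted roots take even values on its *neutral element* $\tau(\operatorname{diag}(1,-1))\in\mathfrak a$.

**Lemma.** *Let $G$ be simple. A representation $\rho:\Gamma\to G$ is flexible in each of the following cases.*

*(a) It is the restriction of an even homomorphism $\tau$.*

*(b) $\mathfrak g$ is $\mathfrak{so}(p,q)$ or $\mathfrak{sp}(n,\mathbb R)$.*

*(c) It factors through a homomorphism $L'\to G$ with finite kernel, where $L'$ is $\mathrm{SL}(2,\mathbb C)^k$, $\mathrm{Spin}(4,5)$ or $\mathrm{SU}(m,m+2)$. In the last case we require that $\Gamma\to L'$ is not maximal.*

*Proof.* (a) This is the bending argument of [BIW] and [KOT]. Write $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_d$ as a sum of irreducible modules, so that $d<g$. Let $a_i,b_i$ be standard generators of $\Gamma$. For $i\le d$, choose a nonzero $U_i\in\mathfrak g_i$ fixed by $\tau(a_i)$, and replace $\tau(b_i)$ by $\tau(b_i)e^{sU_i}$. This defines a representation.

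Its Zariski closure contains $\tau(a_g)$ and $\tau(b_g)$, hence $\tau(\mathrm{SL}(2,\mathbb R))$, hence each $e^{sU_i}$. For $s$ outside a countable set, its Lie algebra then contains each $U_i$, and so each $\mathfrak g_i$.

(b) These groups are either non-Hermitian or of tube type, so (A) applies.

(c) By (A), we may first deform $\rho$ in $L'$ so that each simple component is Zariski-dense. The Lie algebra of the Zariski closure is then $\mathfrak{so}(4,5)$, $\mathfrak{su}(m,m+2)$ or a sum of copies of $\mathfrak{sl}(2,\mathbb C)$. It has no factor of tube type. By (C), none of the modules in (B) is maximal. ∎

## 6 Choice of the admissible subgroup

We now prove Theorem 1.1, beginning with simple groups, and then return to the examples.

### 6.1 Simple groups

**Proposition.** *Let $\mathfrak g$ be simple, noncompact and not in the list $(*)$. Suppose that $\mathfrak b$ is transverse to $\varphi\in\mathfrak a^*$. Then $G$ has an admissible subgroup $L$ such that $\mathfrak a_L$ is transverse to $\varphi$ and Lemma 5.2 applies to the representations given by Theorem 4.5.*

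*Proof.* Choose an $\mathfrak{sl}_2$-triple for each simple restricted root. These triples generate a split subalgebra $\mathfrak g_s\supset\mathfrak a$, whose roots are the indivisible restricted roots. The principal $\mathrm{SL}(2,\mathbb R)$ of $\mathfrak g_s$ has a neutral element on which all simple roots equal $2$. This element is regular and lies in $\mathfrak b$, and the homomorphism is even.

This subgroup works if $\dim\mathfrak b=1$, or if $\varphi$ is proportional to a root. In particular it settles real rank one, $\mathfrak{sl}(3,\mathbb R)$ and $\mathfrak e_{6(-26)}$. *From now on we assume that $\dim\mathfrak b\ge2$ and that $\varphi$ is not proportional to a root.* We go through the classification of real simple Lie algebras, using the standard coordinates on $\mathfrak a$.

*1st case: $\mathfrak g$ is complex, $\mathfrak{sl}(n,\mathbb H)$ or $\mathfrak{sp}(p,q)$.* There is a subgroup $L=\mathrm{SL}(2,\mathbb C)^k$ with $\mathfrak a_L=\mathfrak b$, and (c) applies. For complex $\mathfrak g$, the element $w_0$ is a product of reflections in strongly orthogonal roots (Kostant's cascade), and we take the corresponding root subgroups. The algebra $\mathfrak{sl}(n,\mathbb H)$ contains $\mathfrak{sl}(n,\mathbb C)$, with the same $\mathfrak a$ and $W$. For $p\le q$, the algebra $\mathfrak{sp}(p,q)$ contains $\mathfrak{sp}(1,1)^p\simeq\mathfrak{so}(1,4)^p$, hence $\mathfrak{so}(1,3)^p$.

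*2nd case: the restricted root system is $B_2$, $BC_2$ or $G_2$.* Since $-1\in W$, the set $W\ker\varphi$ meets $\mathfrak a^+$ in a single ray. There is an even homomorphism whose neutral element is singular. In types $B_2$ and $BC_2$, take the one attached to a short root of $\mathfrak g_s$. In type $G_2$, take the principal one of $\mathfrak{sl}(3,\mathbb R)\subset\mathfrak g_s$. Either this homomorphism or the principal one of $\mathfrak g_s$ works, and (a) applies.

In the remaining cases the real rank $p$ is at least $3$.

*3rd case: $\mathfrak{su}(p,q)$ with $q>p$, or $\mathfrak{so}^*(4p+2)$.* These contain $\mathfrak{su}(p,p+1)$, with the same root system $BC_p$. Take $L=\mathrm{SU}(p-1,p+1)$. Then $\mathfrak a_L$ is the kernel of a root, so it is transverse to $\varphi$, and (c) applies.

*4th case: $\mathfrak{su}(p,p)$, $\mathfrak{so}^*(4p)$, or $\mathfrak e_{7(-25)}\supset\mathfrak{so}^*(12)$.* These contain $\mathfrak{su}(p,p)$, with the same root system $C_p$. The subgroup $\mathrm{SU}(p-2,p)$ has Cartan subspace $\langle e_1,\dots,e_{p-2}\rangle$. It works, by (c), unless $\varphi$ has at most two nonzero coordinates.

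In that event there are exactly two, with different absolute values, because $\varphi$ is not proportional to a root. The line spanned by $(1,\dots,1)$ is then transverse to $\varphi$. This vector is the neutral element of the diagonal $\mathrm{SL}(2,\mathbb R)$ attached to the long roots, which is even. So (a) applies.

*5th case: $\mathfrak{so}(p,q)$ with $q\ge\max(p,2p-4)$.* This includes $\mathfrak{sl}(4,\mathbb R)=\mathfrak{so}(3,3)$, and (b) applies throughout. The subalgebra $\mathfrak{so}(p-3,2p-5)\oplus\mathfrak{so}(3,1)$, whose first summand is zero if $p=3$, has Cartan subspace $\langle e_1,\dots,e_{p-2}\rangle$. It works unless $\varphi$ has at most two nonzero coordinates. If there are two, their absolute values differ.

In that event take the diagonal $\mathrm{SL}(2,\mathbb R)$ attached to the roots $x_1+x_2,\ x_3+x_4,\dots$. Its neutral element is $(1,\dots,1)$ for even $p$ and $(1,\dots,1,0)$ for odd $p$. It can fail only if $p$ is odd and $\varphi$ is proportional to a coordinate. For $q>p$ such a form is proportional to a root. For $q=p$ it vanishes on a $W$-translate of $\mathfrak b=\{x_p=0\}$. Both possibilities are excluded.

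*6th case: $\mathfrak{sp}(3,\mathbb R)$ or $\mathfrak{sp}(4,\mathbb R)$.* Again (b) applies. The $\mathrm{SL}(2,\mathbb R)$ of a long root works unless $\varphi$ has a zero coordinate, so suppose that it has one. For $p=3$ we use $(1,1,1)$, as in the 4th case.

For $p=4$ we use $\mathrm{SL}(2,\mathbb C)^2\subset\mathrm{Sp}(2,\mathbb R)^2$, with Cartan subspace $\langle e_1+e_2,e_3+e_4\rangle$. It fails only if $\varphi$ is $W$-conjugate to some $(a,a,b,b)$. Then $ab=0$ and $\varphi$ is proportional to a root, which is excluded.

*7th case: the restricted root system is $F_4$.* We have $\mathfrak{so}(4,5)\subset\mathfrak g_s$, so (c) applies to the subalgebras
$$\mathfrak{so}(1,3)\oplus\mathfrak{so}(3,1)\qquad\text{and}\qquad\mathfrak{so}(1,3)\oplus\mathfrak{sl}(2,\mathbb R)\subset\mathfrak{so}(1,3)\oplus\mathfrak{so}(2,2).$$
Their Cartan subspaces are $\langle e_1,e_2\rangle$ and $\langle e_1,e_2+e_3\rangle$.

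If the first fails, we may assume $\varphi=(0,0,a,b)$, with $ab\ne0$ and $|a|\ne|b|$. The roots orthogonal to $\varphi$ are then $\pm x_1$, $\pm x_2$ and $\pm x_1\pm x_2$. Among them no short root is orthogonal to a long root. Failure of the second subalgebra would produce such a pair, so the second one works. ∎

### 6.2 Proof of Theorem 1.1

The implication (iii) ⇒ (i) is clear, and (i) ⇒ (ii) is in [Be]. Assume (ii).

Choose $\varphi$ vanishing on $\mathfrak a_H$ such that $\mathfrak b$ is transverse to $\varphi$. Write $G=\prod G_j$, so that $W=\prod W_j$ and $\mathfrak b=\bigoplus\mathfrak b_j$. If each restriction $\varphi_j$ vanished on some $w_j\mathfrak b_j$, then $\varphi$ would vanish on a $W$-translate of $\mathfrak b$. So we may assume that $\mathfrak b_1$ is transverse to $\varphi_1$. In particular $G_1$ is noncompact.

Take $L\to G_1$ from Proposition 6.1. Then $E=\mathfrak a_L$ is transverse to $\varphi$. Take $\Phi$ from Proposition 5.1 and $\rho$ from Theorem 4.5. Inequality (5.1) holds on an open neighbourhood $\mathcal V$ of $\rho$ in $\operatorname{Hom}(\Gamma,G)$. It remains to find a Zariski-dense representation in $\mathcal V$.

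By Lemma 5.2 there is a Zariski-dense $\rho_1:\Gamma\to G_1$ with $(\rho_1,1)\in\mathcal V$. In particular $\rho_1$ is faithful. Let $G'$ be the product of the other factors. It contains pairs of elements, arbitrarily close to $1$, which generate a dense subgroup. Using a surjection of $\Gamma$ onto the free group of rank two, we obtain a Zariski-dense $\rho':\Gamma\to G'$ with infinite kernel and $(\rho_1,\rho')\in\mathcal V$.

The Zariski closure of $\rho_1(\ker\rho')$ is an infinite normal subgroup of $G_1$, so it equals $G_1$. Hence the Zariski closure of $(\rho_1,\rho')(\Gamma)$ contains $G_1\times\{1\}$ and projects densely to $G'$. It is therefore $G$. ∎

### 6.3 The corollary and the examples of the introduction

Corollary 1.1 follows by inspection of the list $(*)$.

In the three examples, $W$ is the group of signed permutations, $\mathfrak b=\mathfrak a$, and $\mathfrak a_H=\{x_1+x_2+x_3+x_4=0\}$. So (ii) holds.

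Let $E\subset\mathfrak a$ be the Cartan subspace of a subalgebra $\mathfrak{sl}(2,\mathbb R)$ or $\mathfrak{sl}(2,\mathbb R)^2$. We show that $E$ lies in some $w\mathfrak a_H$ when $n>507$. The nonzero weights of $E$ on the defining module are among the $\pm x_i|_E$.

Suppose that one of the $\mathfrak{sl}_2$ factors has an irreducible summand of dimension at least $8$ in this module. Then there are four weights in arithmetic progression, all positive on the neutral element of that factor. They correspond to four different indices, and give a relation $\pm x_a\pm x_b\pm x_c\pm x_d=0$ on $E$.

Otherwise the forms $x_i|_E$ take at most $13^2=169$ values. So four of them coincide, which gives such a relation again.

Thus no $\mathrm{SL}(2,\mathbb R)$ acts properly on these spaces. The criterion of [BM] does not apply either, because $\mathfrak{so}(1,2)\oplus\mathfrak{so}(1,3)$ contains $\mathfrak{sl}(2,\mathbb R)^2$ with the same Cartan subspace.
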